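\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm,bottom=25mm,left=30mm,right=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dv}{\operatorname{\underline{dim}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
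\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inj}{\operatorname{Inj}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\Eprod}{\mathop{{\prod}^{\chi}}}

\title{Compatibility degree and $u$-equations in infinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $u$-equations of a cluster algebra of finite type have one unknown for each cluster variable, and their exponents are the classical compatibility degrees. We extend them to every skew-symmetric cluster algebra and to every finite-dimensional complex algebra. The exponents extend the compatibility degree defined by $f$-vectors, the unknowns are indexed by indecomposable representations, and products are weighted by the Euler characteristic. We prove that this system has a unique formal solution with the expected number of free parameters, and we express it by $F$-polynomials. We also prove that the cluster variables alone suffice only in finite type. As applications, we obtain a dilogarithm identity for algebras of any representation type, and convergent $u$-equations for string algebras and unpunctured marked surfaces.
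\end{abstract}

\maketitle

\section{Introduction}

\emph{Cluster algebras} are commutative algebras with distinguished generators, the \emph{cluster variables}, which are grouped into \emph{clusters} related by mutation. Those with finitely many cluster variables are classified by root systems \cite{FZ2}. For them, the failure of two cluster variables $x,x'$ to lie in a common cluster is measured by a nonnegative integer $(x\parallel x')$, the classical \emph{compatibility degree} of Fomin and Zelevinsky \cite{FZy}. Fu and Gyoda \cite{FG} extended this number to all cluster algebras. They read it off from the maximal degrees of an $F$-polynomial, proved that it is independent of the seed, and related it to extension spaces in $2$-Calabi-Yau categories. This point of view was developed further in \cite{Cao,CFM}.

In finite type, the compatibility degrees are also the exponents of the \emph{$u$-equations}
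\begin{equation}\label{eq:finite}
u_x+\prod_{x'}u_{x'}^{(x\parallel x')}=1,
\end{equation}
where $x$ and $x'$ run over the cluster variables. There are as many equations as unknowns, and yet there is a family of solutions whose dimension is the rank $n$. In type $A_n$, these are the relations among the dihedral coordinates of the moduli space $\mathcal M_{0,n+3}$ \cite{Br}. Arkani-Hamed, He, Lam and Thomas \cite{AHLT,AHL} found them in all finite types and used them to generalize string integrals. Arkani-Hamed, Frost, Plamondon, Salvatori and Thomas \cite{AFPST} then established them for all algebras of finite representation type. Outside finite type, infinite systems indexed by curves on a surface are used in the theory of scattering amplitudes \cite{AFSPT,ACDFH}, and Early and Li \cite{EL} conjectured a system for Grassmannians. As far as we know, the problem of finding $u$-equations for a general cluster algebra of infinite type has remained open.

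The purpose of this paper is to solve this problem for all skew-symmetric cluster algebras, at the level of formal power series. Let $\Lambda$ be a Jacobian algebra associated with the initial seed, and let $\Ical$ consist of the initial cluster variables and the indecomposable $\Lambda$-modules. This set contains all cluster variables, and the compatibility degree of \cite{FG} extends to it (Proposition \ref{p:degree}). Our main result (Theorems \ref{t:u} and \ref{t:cluster}) is that
\begin{equation}\label{eq:intro}
u_X+\Eprod_{Y\in\Ical}u_Y^{(X\parallel Y)}=1\qquad\text{for every }X\in\Ical,
\end{equation}
where the $u_X$ are explicit series built from $F$-polynomials. The symbol $\prod^\chi$ means that a family of modules is counted with its Euler characteristic. For example, a projective line of modules counts twice, and a family parametrized by $\CC^*$ does not count. The result holds for every quiver with relations, whether tame or wild, and $\Lambda$ need not be finite-dimensional.

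The system \eqref{eq:intro} retains the basic features of \eqref{eq:finite}. First, the $n$ unknowns attached to the initial cluster are free parameters, and they determine all the others. When one of them is set to zero, the system reduces to the one of smaller rank (Theorem \ref{t:unique}). Second, the symmetry of the compatibility degree yields a dilogarithm identity (Corollary \ref{c:dilog}). In finite type, identities of this kind are due to \cite{Ch,AFPST}. Third, for string algebras the Euler product becomes an ordinary product, which converges at all positive real points (Theorem \ref{t:string}). The enlargement of the index set cannot be avoided: \eqref{eq:finite} has a formal solution at every seed only in finite type (Theorem \ref{t:nogo}).

It is observed in \cite{FG} that the maximal degrees of an $F$-polynomial are dimensions of morphism spaces. We show that \emph{every} coefficient of the logarithm of an $F$-polynomial is a linear expression in such dimensions (Theorem \ref{t:linear}). In finite representation type, this follows from Auslander's description of the split Grothendieck group \cite{Aus}, which is not available in infinite type. We use torus actions instead, in the spirit of \cite{Ri,Jo}. Once linearity is known, the weights are identified by almost split sequences, as in the representation-finite case \cite{AFPST}.

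We do not treat exchange matrices that are only skew-symmetrizable, and we make no general claim of convergence beyond string algebras. Our index set differs from that of \cite{EL}. Thus we obtain $u$-equations for all Grassmannians, but not the conjecture of \cite{EL} in its literal form.

The paper is organized as follows. In Section 2, we recall the compatibility degree and define Euler products. In Section 3, we compare $F$-polynomials with morphism spaces. In Section 4, we prove the $u$-equations and their properties for an arbitrary algebra. In Section 5, we apply them to cluster algebras and marked surfaces, and we show that \eqref{eq:finite} fails in infinite type.

\section{Preliminaries}

\subsection{Compatibility degree of cluster variables}
We follow the terminology of \cite{FZ4}. Let $\Acal$ be a cluster algebra with initial cluster $(x_1,\dots,x_n)$ and skew-symmetric initial exchange matrix $B=(b_{ij})$. Each cluster variable $x$ has an $F$-polynomial $F_x\in\ZZ[y_1,\dots,y_n]$. Its \emph{$f$-vector} $\mathbf f(x)$ lists the maximal degrees of $y_1,\dots,y_n$ in $F_x$.

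\begin{definition}[\cite{FG}]
Let $x,x'$ be cluster variables, and choose a seed whose $i$th cluster variable is $x$. The \emph{compatibility degree} $(x\parallel x')$ is the $i$th entry of the $f$-vector of $x'$ with respect to this seed.
\end{definition}

\begin{theorem}[{\cite[Sections 3 and 4]{FG}}]\label{t:FG}
The number $(x\parallel x')$ is independent of the chosen seed and symmetric in $x,x'$. It vanishes if and only if $x$ and $x'$ lie in a common cluster. In finite type, it is the classical compatibility degree.
\end{theorem}

\subsection{Reminder on representations}
Let $Q$ be a finite quiver with vertices $1,\dots,n$. Let $\Lambda$ be the quotient of its complete path algebra over $\CC$ by a closed ideal contained in the square of the arrow ideal. Every finite-dimensional complex algebra is Morita equivalent to such an algebra. Let $\mm$ be the arrow ideal of $\Lambda$.

By a \emph{module} we mean a finite-dimensional nilpotent $\Lambda$-module. We write $\dv M=(\dim M_i)_i$ for its dimension vector and $|M|$ for its total dimension. Similarly, $|e|$ is the sum of the entries of a vector $e$. For $p\geq2$, the algebra $\Lambda_p=\Lambda/\mm^p$ is finite-dimensional, and every module with $|M|\le p$ is a $\Lambda_p$-module. We write $\hom$ and $\ext$ for the dimensions of $\Hom$ and $\Ext^1$, and $S_1,\dots,S_n$ for the simple modules. Put
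\[
g_i(M)=\hom(M,S_i)-\ext(M,S_i),\qquad
F_M=\sum_{e}\chi(\Gr_e(M))\,y^e,
\]
where $\Gr_e(M)$ is the variety of submodules of dimension vector $e$. We have $F_{M\oplus N}=F_MF_N$ by \cite[Proposition 3.2]{DWZ2}.

Suppose that $\Lambda$ is finite-dimensional and that $Y$ is indecomposable. If $Y$ is not projective, let $0\to\tau Y\to E_Y\to Y\to0$ be the almost split sequence. If $Y$ is projective, let $\tau Y=0$ and let $E_Y$ be its radical.

\begin{lemma}\label{l:AR}
Let $\Lambda$ be finite-dimensional, let $Y,Z$ be indecomposable, and let $M$ be any module.
\begin{itemize}
\item[(1)] $\hom(Z,Y)+\hom(Z,\tau Y)-\hom(Z,E_Y)$ is $1$ if $Z\cong Y$, and $0$ otherwise.
\item[(2)] $\hom(Y,M)-\hom(M,\tau Y)=g(Y)\cdot\dv M$.
\item[(3)] $F_YF_{\tau Y}=F_{E_Y}+y^{\dv Y}$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (1) holds because $E_Y\to Y$ is right almost split, and (2) is \cite[Theorem 1.4]{AR}. Part (3) is due to \cite{CCh,DG}, and we recall the argument. It is clear for projective $Y$. Otherwise, send a submodule of $E_Y$ to the pair $(A,C)$ formed by its intersection with $\tau Y$ and its image in $Y$. The fiber over $(A,C)$ is an affine space if the induced extension of $C$ by $\tau Y/A$ splits, and is empty if not. This extension splits unless $(A,C)=(0,Y)$.
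\end{proof}

\begin{definition}\label{d:degree}
Let $\ind\Lambda$ be the set of isomorphism classes of indecomposable modules, and let $\Ical=\ind\Lambda\sqcup\{x_1,\dots,x_n\}$, where the $x_i$ are symbols. For $X,Y\in\ind\Lambda$, we put
\begin{gather*}
(X\parallel Y)=\hom(X,Y)+\hom(Y,X)-g(X)\cdot\dv Y-g(Y)\cdot\dv X,\\
(x_i\parallel Y)=(Y\parallel x_i)=\dim Y_i,\qquad (x_i\parallel x_j)=0.
\end{gather*}
\end{definition}

This function is symmetric. If $\Lambda$ is finite-dimensional, then Lemma \ref{l:AR}(2) gives
\begin{equation}\label{eq:tau}
(X\parallel Y)=\hom(X,\tau Y)+\hom(Y,\tau X).
\end{equation}
In general, $(X\parallel Y)$ is unchanged when $\Lambda$ is replaced by $\Lambda_p$ with $p>\max(|X|,|Y|)$. In particular, it is always nonnegative.

\subsection{Euler products}
We use the standard calculus of constructible sets over $\CC$. A set defined by a first-order formula is constructible, and so is the quotient of a constructible set by a constructible equivalence relation \cite[Section 3.2]{Ma}. A function $\varphi\colon A\to\QQ$ is \emph{constructible} if it has finitely many level sets and these are constructible. We then put
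\[
\int_A\varphi\,d\chi=\sum_{c}c\,\chi(\varphi^{-1}(c)),
\]
where $\chi$ is the Euler characteristic with compact support. For a map $\pi\colon A\to A'$ with constructible graph, the integral of $\varphi$ over $\pi^{-1}(a)$ is a constructible function of $a$, and
\begin{equation}\label{eq:Fubini}
\int_A\varphi\,d\chi=\int_{A'}\Big(\int_{\pi^{-1}(a)}\varphi\,d\chi\Big)d\chi(a)
\end{equation}
(see \cite{Jo}). In particular, a constructible set with a free $\CC^*$-action has Euler characteristic $0$.

Consequently, the set $\md_d\Lambda$ of isomorphism classes of modules of dimension vector $d$ is constructible, and so is its subset $\ind_d\Lambda$ of indecomposables. A function of modules is called constructible if it is so for each choice of dimension vectors. This applies to $\hom$, to $\ext$ and to the multiplicities in a Krull-Schmidt decomposition, since they are defined by linear algebra.

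\begin{definition}
A family $(v_Y)_{Y\in\ind\Lambda}$ in $\QQ[[y_1,\dots,y_n]]$ is \emph{admissible} if $1-v_Y$ is divisible by $y^{\dv Y}$ and each coefficient of $v_Y$ is a constructible function of $Y$. For such a family and a constructible function $a\colon\ind\Lambda\to\ZZ$, we define the \emph{Euler product}
\[
\Eprod_{Y\in\ind\Lambda}v_Y^{a(Y)}=\exp\Big(\sum_{d}\int_{\ind_d\Lambda}a(Y)\log v_Y\,d\chi(Y)\Big),
\]
where we integrate coefficient by coefficient. An Euler product over $\Ical$ has, in addition, the $n$ ordinary factors indexed by $x_1,\dots,x_n$.
\end{definition}

Only the dimension vectors $d\le e$ contribute to the coefficient of $y^e$, so the definition makes sense. If $v_Y$ and $a(Y)$ are constant on a constructible subset $C\subset\ind_d\Lambda$, then $C$ contributes the factor $v_Y^{\chi(C)a(Y)}$. If every $\ind_d\Lambda$ is finite, then the Euler product is the ordinary product.

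\section{$F$-polynomials versus morphism spaces}

The vector of maximal degrees of $F_M$ is $\dv M$, which is additive in $M$ and is given by dimensions of morphism spaces. In this section, we prove a corresponding statement for the whole of $\log F_M$.

\begin{theorem}\label{t:linear}
For each nonzero $e\in\ZZ_{\ge0}^n$, there is a constructible function $\gamma_e$ on $\ind\Lambda$, vanishing unless $\dv Y\le e$, such that for every module $M$ the coefficient of $y^e$ in $\log F_M$ equals
\[
\int_{\ind\Lambda}\gamma_e(Y)\hom(Y,M)\,d\chi(Y).
\]
\end{theorem}

We need some notation and two lemmas. Let $N$ be a nonzero module, and let $r(N)$ be the number of its indecomposable summands, counted with multiplicity. Let $\Inj(N,M)$ be the set of injective morphisms $N\to M$. A decomposition $N=N_1\oplus\dots\oplus N_s$ into nonzero summands determines a torus $T=(\CC^*)^s\subset\Aut N$, which acts freely on $\Inj(N,M)$. For a decomposition into indecomposables, we put
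\[
p_N(M)=\chi\big(\Inj(N,M)/T\big),\qquad h_N(M)=\prod_{i=1}^{r(N)}\hom(N_i,M).
\]
By the Krull-Schmidt theorem, these numbers depend only on the isomorphism class of $N$.

\begin{lemma}\label{l:torus}
\begin{itemize}
\item[(1)] If $T$ comes from a decomposition into $s<r(N)$ summands, then $\chi(\Inj(N,M)/T)=0$.
\item[(2)] Let $m_1,m_2,\dots$ be the multiplicities of the distinct indecomposable summands of $N$, and put $w_N=\prod_jm_j!$. Then
\[
p_N(M)=w_N\,\chi\big(\{U\subset M\mid U\cong N\}\big).
\]
\end{itemize}
In particular, $p_N(M)$ is a constructible function of $N$.
\end{lemma}
\begin{proof}
(1) By splitting one summand, we obtain a torus $T'\supset T$ of rank $s+1$. It acts freely on $\Inj(N,M)$, so $T'/T\cong\CC^*$ acts freely on $\Inj(N,M)/T$.

(2) The group $\Aut N$ acts freely on $\Inj(N,M)$, and its orbits correspond to the submodules of $M$ isomorphic to $N$. Hence each fiber of $\Inj(N,M)/T\to\Inj(N,M)/\Aut N$ is a copy of $\Aut N/T$. The quotient of $\End N$ by its radical is $\prod_j\operatorname{Mat}_{m_j}(\CC)$. Therefore $\Aut N/T$ maps onto a product of complete flag varieties with affine spaces as fibers, and its Euler characteristic is $w_N$. We conclude by \eqref{eq:Fubini}.
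\end{proof}

\begin{lemma}\label{l:triangular}
There is a constructible function $a(N,N')$, independent of $M$, such that
\begin{equation}\label{eq:triangular}
h_N(M)=p_N(M)+\int a(N,N')\,p_{N'}(M)\,d\chi(N').
\end{equation}
Here $N'$ runs over the classes of nonzero modules with $\dv N'\le\dv N$ and $|N'|<|N|$.
\end{lemma}
\begin{proof}
Write $N=N_1\oplus\dots\oplus N_r$ with indecomposable summands, and let $T$ be the corresponding torus. Let $W$ be the set of morphisms $N\to M$ that are nonzero on every $N_i$. Then
\[
W/T=\prod_{i=1}^r\PP\Hom(N_i,M),\qquad\text{so}\qquad \chi(W/T)=h_N(M).
\]
Let $\Kcal$ be the set of submodules of $N$ that contain no $N_i$. Taking kernels gives a map $W/T\to\Kcal/T$. Its fiber over the orbit of $K$ is $\Inj(N/K,M)/T_K$, where $T_K$ is the stabilizer of $K$.

The group $T_K$ is the group of units of the algebra $\{c\in\CC^r\mid cK\subset K\}$. As a unital subalgebra of $\CC^r$, this algebra is spanned by orthogonal idempotents, say $s(K)$ of them. They decompose $N/K$ into $s(K)$ summands, which are nonzero because $K$ contains no $N_i$. The group $T_K$ acts as the torus of this decomposition. By Lemma \ref{l:torus}(1), the Euler characteristic of the fiber is $p_{N/K}(M)$ if $s(K)=r(N/K)$, and is $0$ otherwise.

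The submodule $K=0$ contributes $p_N(M)$. Thus \eqref{eq:triangular} follows from \eqref{eq:Fubini} if we put
\[
a(N,N')=\chi\big(\{K\in\Kcal\mid N/K\cong N',\ s(K)=r(N')\}/T\big).
\]
This is a constructible function of $N'$ and of the module $N$ with its decomposition. It does not depend on the decomposition, by the Krull-Schmidt theorem, so it is a constructible function of the pair of isomorphism classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:linear}]
The relation \eqref{eq:triangular} is unitriangular with respect to $|N|$. By induction on $|N|$ and \eqref{eq:Fubini}, there is a constructible function $b(N,N')$, independent of $M$, such that
\[
p_N(M)=\int_{0\ne\dv N'\le\dv N}b(N,N')\,h_{N'}(M)\,d\chi(N').
\]
Now map $\Gr_e(M)$ to $\md_e\Lambda$ by taking isomorphism classes. By Lemma \ref{l:torus}(2), we obtain
\begin{equation}\label{eq:poly}
\chi(\Gr_e(M))=\int_{\md_e\Lambda}\frac{p_N(M)}{w_N}\,d\chi(N)
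=\int_{0\neq\dv N'\le e}\beta_e(N')\,h_{N'}(M)\,d\chi(N'),
\end{equation}
where $\beta_e(N')=\int_{\md_e\Lambda}w_N^{-1}b(N,N')\,d\chi(N)$ is constructible and independent of $M$.

We apply \eqref{eq:poly} to $M^{\oplus m}$ for $m\geq1$. Since $F_{M^{\oplus m}}=\exp(m\log F_M)$, the left side is a polynomial in $m$, and its linear coefficient is the coefficient of $y^e$ in $\log F_M$. Since $h_{N'}(M^{\oplus m})=m^{r(N')}h_{N'}(M)$, the right side is also a polynomial in $m$, and its linear coefficient is the part of the integral where $N'$ is indecomposable. Hence we can take for $\gamma_e$ the restriction of $\beta_e$ to the indecomposables, extended by zero.
\end{proof}

\section{The $u$-equations and their properties}

\subsection{The $u$-variables}
We start from the $u$-variables used in finite representation type \cite{AFPST}. Let $I_i$ be the injective envelope of $S_i$.

\begin{definition}\label{d:u}
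If $\Lambda$ is finite-dimensional, we put, for $Y\in\ind\Lambda$ and $1\le i\le n$,
\begin{equation}\label{eq:u}
u_Y=\frac{F_{E_Y}}{F_YF_{\tau Y}}=1-\frac{y^{\dv Y}}{F_YF_{\tau Y}},\qquad
u_{x_i}=\frac{y_iF_{I_i/S_i}}{F_{I_i}}=1-\frac1{F_{I_i}}.
\end{equation}
For general $\Lambda$ and $X\in\Ical$, we define $u_X\in\QQ[[y_1,\dots,y_n]]$ as the coefficientwise limit of the series $u_X$ of $\Lambda_p$ as $p\to\infty$.
\end{definition}

The two expressions for $u_Y$ agree by Lemma \ref{l:AR}(3). Those for $u_{x_i}$ agree because every nonzero submodule of $I_i$ contains $S_i$. The limits exist by the next theorem.

\begin{example}
Let $Q$ be of type $A_2$, with $S_2$ projective. Let $P$ be the indecomposable module of dimension vector $(1,1)$, and put $F=F_P=1+y_2+y_1y_2$. Then
\begin{gather*}
u_{x_1}=\frac{y_1}{1+y_1},\qquad u_{x_2}=\frac{y_2(1+y_1)}{F},\\
u_{S_1}=\frac{F}{(1+y_1)(1+y_2)},\qquad u_{S_2}=\frac1{1+y_2},\qquad u_P=\frac{1+y_2}{F}.
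\end{gather*}
They satisfy five equations, such as $u_{x_1}+u_{S_1}u_P=1$ and $u_P+u_{x_1}u_{x_2}=1$.
\end{example}

\begin{theorem}\label{t:product}
The limits in Definition \ref{d:u} exist, and $(u_Y)_{Y\in\ind\Lambda}$ is an admissible family. For every module $M$, we have
\begin{equation}\label{eq:product}
F_M=\Eprod_{Y\in\ind\Lambda}u_Y^{-\hom(Y,M)}.
\end{equation}
\end{theorem}
\begin{proof}
Fix $e\ne0$ and $Y\in\ind\Lambda$, and let $p\ge\max(2,|e|,|Y|)$. Form $\tau Y$, $E_Y$ and $u_Y$ over $\Lambda_p$. We apply Theorem \ref{t:linear} to the three $\Lambda$-modules $Y$, $\tau Y$ and $E_Y$. It shows that the coefficient of $y^e$ in $-\log u_Y$ is
\[
\int\gamma_e(Z)\big(\hom(Z,Y)+\hom(Z,\tau Y)-\hom(Z,E_Y)\big)\,d\chi(Z).
\]
Every $Z$ in the support of $\gamma_e$ is a $\Lambda_p$-module, so this equals $\gamma_e(Y)$ by Lemma \ref{l:AR}(1). Hence the coefficient is independent of $p$, and
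\[
-\log u_Y=\sum_{e\neq0}\gamma_e(Y)\,y^e.
\]
This proves admissibility, and it turns Theorem \ref{t:linear} into \eqref{eq:product}. Finally, for the injective $\Lambda_p$-module $I_i$, the coefficient of $y^e$ in $\log F_{I_i}$ is $\int\gamma_e(Z)\dim Z_i\,d\chi(Z)$. This is also independent of $p\geq|e|$, so the limit $u_{x_i}$ exists.
\end{proof}

\subsection{Existence and uniqueness of the solution}
We can now prove the main result for an arbitrary algebra $\Lambda$.

\begin{theorem}\label{t:u}
For every $X\in\Ical$, we have
\begin{equation}\label{eq:main}
u_X+\Eprod_{Y\in\Ical}u_Y^{(X\parallel Y)}=1.
\end{equation}
\end{theorem}
\begin{proof}
Modulo terms of degree greater than $k$, the equation involves only $X$, the symbols $x_i$ and modules $Y$ with $|Y|\le k$. For large $p$, the corresponding exponents and truncated series are those of $\Lambda_p$. Thus we may assume that $\Lambda$ is finite-dimensional. All Euler products below are over $\ind\Lambda$.

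Since $\hom(Y,I_i)=\dim Y_i=(x_i\parallel Y)$, formula \eqref{eq:product} gives
\[
1-u_{x_i}=F_{I_i}^{-1}=\Eprod u_Y^{(x_i\parallel Y)}.
\]
This is the equation for $X=x_i$.

Applying $\Hom(Y,-)$ to $0\to S_i\to I_i\to I_i/S_i\to0$, we find $\hom(Y,I_i)-\hom(Y,I_i/S_i)=g_i(Y)$. By \eqref{eq:u} and \eqref{eq:product}, it follows that
\begin{equation}\label{eq:y}
y_i=u_{x_i}\Eprod u_Y^{-g_i(Y)}.
\end{equation}
Now let $X\in\ind\Lambda$. From \eqref{eq:u}, \eqref{eq:product} and \eqref{eq:y}, we obtain
\[
1-u_X=\frac{y^{\dv X}}{F_XF_{\tau X}}
=\prod_{i=1}^nu_{x_i}^{\dim X_i}\ \Eprod u_Y^{\,\hom(Y,X)-g(Y)\cdot\dv X+\hom(Y,\tau X)}.
\]
By Lemma \ref{l:AR}(2) and \eqref{eq:tau}, the exponent of $u_Y$ is $(X\parallel Y)$.
\end{proof}

Let $t_1,\dots,t_n$ be indeterminates. A \emph{formal solution} is an admissible family $(v_Y)_{Y\in\ind\Lambda}$ in $\QQ[[t_1,\dots,t_n]]$ which, together with $v_{x_i}=t_i$, satisfies all the equations \eqref{eq:main}.

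\begin{theorem}\label{t:unique}
\begin{itemize}
\item[(1)] There is exactly one formal solution. It is obtained from $(u_Y)$ by the invertible change of variables $t_i=u_{x_i}(y)$.
\item[(2)] If we set $t_i=0$, then $v_Y$ becomes $1$ whenever $(x_i\parallel Y)>0$. The other $v_Y$ become the formal solution for the algebra obtained from $\Lambda$ by deleting the vertex $i$.
\end{itemize}
\end{theorem}
\begin{proof}
(1) The series $u_{x_i}$ is $y_i$ times a series with constant term $1$. Hence the change of variables is invertible and preserves admissibility, and Theorem \ref{t:u} gives a formal solution. For uniqueness, the equation of a module $X$ reads
\begin{equation}\label{eq:recursion}
1-v_X=t^{\dv X}\Eprod_{Y\in\ind\Lambda}v_Y^{(X\parallel Y)}.
\end{equation}
The terms of degree $k$ on the right depend only on the terms of degree less than $k$ in the $v_Y$. So all coefficients are determined by induction on $k$.

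(2) The first assertion is clear from \eqref{eq:recursion}. For modules that vanish at $i$, the numbers $\hom$ and $\ext$ are the same over both algebras, and so are the compatibility degrees. The second assertion therefore follows from (1).
\end{proof}

Observe that \eqref{eq:recursion} alone determines the solution. The $n$ remaining equations then hold automatically, which explains why there are $n$ free parameters.

\subsection{A dilogarithm identity}
We work in $R=\QQ[[y_1,\dots,y_n]][\log y_1,\dots,\log y_n]$. If $v$ is a nonconstant monomial times a series with constant term $1$, then its Rogers dilogarithm
\[
L(v)=\sum_{k\ge1}\frac{v^k}{k^2}+\frac12\log v\,\log(1-v)
\]
is an element of $R$.

\begin{corollary}\label{c:dilog}
We have
\[
\int_{\ind\Lambda}L(1-u_Y)\,d\chi(Y)=\sum_{i=1}^nL(u_{x_i}).
\]
\end{corollary}
\begin{proof}
Let $\partial=y_j\,\partial/\partial y_j$ for some $j$. Then
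\[
2\,\partial L(v)=\log v\cdot\partial\log(1-v)-\log(1-v)\cdot\partial\log v.
\]
Put $\ell_X=\log u_X$ and $m_X=\log(1-u_X)$ for $X\in\Ical$. By Theorem \ref{t:u}, we have $m_X=\int_\Ical(X\parallel Y)\,\ell_Y\,d\chi(Y)$. If $\Delta$ is the left side of the claimed identity minus the right side, then
\[
2\,\partial\Delta=\int_\Ical(m_X\partial\ell_X-\ell_X\partial m_X)\,d\chi(X)
=\int_{\Ical\times\Ical}(X\parallel Y)\,(\ell_Y\partial\ell_X-\ell_X\partial\ell_Y)\,d\chi.
\]
Only finitely many dimension vectors contribute to each coefficient. The last integral vanishes because the compatibility degree is symmetric. Hence $\Delta$ is constant. It lies in the ideal generated by $y_1,\dots,y_n$, so it is zero.
\end{proof}

\section{The $u$-equations of cluster algebras}

\subsection{Skew-symmetric cluster algebras}
Let $\Acal$ and $B$ be as in Section 2.1, and let $Q$ be the quiver of $B$, with the conventions of \cite{DWZ2}. Choose a nondegenerate potential on $Q$, which exists by \cite{DWZ1}, and let $\Lambda$ be its Jacobian algebra. The elements of $\Ical$ are the indecomposable decorated representations, with $x_i$ standing for the $i$th negative simple one.

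By \cite[Theorem 5.1]{DWZ2} and \cite{CKLP}, there is an injection $x\mapsto M_x$ from the set of cluster variables to $\Ical$ that is compatible with mutation. It sends the initial variable $x_i$ to the symbol $x_i$. For the other variables, $F_x=F_{M_x}$, and therefore $\mathbf f(x)=\dv M_x$. The following known fact is a form of \cite[Theorem 5.6]{FG} that needs no assumption on the rank of $B$; see also \cite{Cao,CFM}.

\begin{proposition}\label{p:degree}
For all cluster variables $x,x'$, we have $(M_x\parallel M_{x'})=(x\parallel x')$.
\end{proposition}
\begin{proof}
The function in Definition \ref{d:degree} is the symmetrized $E$-invariant of \cite{DWZ2}, evaluated on the dual representations (see \cite[Section 3]{CLS} for the description of $g$-vectors by $\hom$ and $\ext$). This invariant is preserved by duality and by mutation \cite[Section 7]{DWZ2}. The right side is independent of the seed by Theorem \ref{t:FG}. Thus we may assume that $x=x_i$ is initial. Both sides are then the $i$th entry of $\mathbf f(x')$.
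\end{proof}

Combining this with Theorems \ref{t:u} and \ref{t:unique}, we obtain the result announced in the introduction.

\begin{theorem}\label{t:cluster}
Let $\Acal$ be any skew-symmetric cluster algebra of rank $n$, with any choice of initial seed. The compatibility degree of $\Acal$ extends to $\Ical$, and the system \eqref{eq:main} has a unique formal solution in the $n$ parameters $u_{x_1},\dots,u_{x_n}$. This solution is given by Definition \ref{d:u}.
\end{theorem}

\begin{remark}\label{r:finite}
If $\Acal$ is of finite type, then $Q$ can be mutated to a Dynkin quiver, and Gabriel's theorem shows that every element of $\Ical$ is some $M_x$. In this case \eqref{eq:main} is the system \eqref{eq:finite} of \cite{AHLT,AHL}.
\end{remark}

\subsection{String algebras and marked surfaces}
Let $\Lambda$ be a finite-dimensional string algebra in the sense of \cite{BR}. Its indecomposable modules are string modules and band modules. Let $\mathcal S\subset\Ical$ consist of the string modules and the symbols $x_i$. Band modules come in families parametrized by $\CC^*$, so one expects them to drop out of the equation of any $X\in\mathcal S$. The following theorem confirms this at all positive real points.

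\begin{theorem}\label{t:string}
Let $y\in\RR_{>0}^n$. For every $X\in\mathcal S$, we have $0<u_X<1$ and
\[
u_X+\prod_{Y\in\mathcal S}u_Y^{(X\parallel Y)}=1,
\]
where the product converges absolutely.
\end{theorem}
\begin{proof}
By \cite{BR}, the modules $I_i$ and $I_i/S_i$ are direct sums of string modules, and so are $\tau X$ and $E_X$ for a string module $X$. The $F$-polynomial of a string module has nonnegative coefficients \cite{Ha}. Hence $0<u_X<1$ by \eqref{eq:u}. It suffices to prove that
\begin{equation}\label{eq:series}
\log F_M=\sum_{Y\text{ string}}\hom(Y,M)\,(-\log u_Y)
\end{equation}
for every string module $M$. Indeed, the terms are nonnegative, and the proof of Theorem \ref{t:u} uses the product formula only for $X$, $\tau X$, $I_i$ and $I_i/S_i$.

We may assume that $Q$ is connected. Let $\widetilde\Lambda$ be the covering of $\Lambda$ whose quiver is the universal covering tree of $Q$, and let $G$ be the group of deck transformations. The finite-dimensional indecomposable $\widetilde\Lambda$-modules are string modules. They are \emph{thin}, that is, of dimension at most one at each vertex. The push-down functor $\pi$ induces a bijection from their $G$-orbits, which are free, to the string modules of $\Lambda$. It commutes with $\tau$, and $\hom(\pi Y,\pi M)=\sum_{\sigma\in G}\hom(\sigma Y,M)$ \cite{Ga,BR}. If we give each vertex above $i$ the weight $y_i$, then $F_{\pi Y}=F_Y$ \cite{Ha}. It is therefore enough to prove \eqref{eq:series} for $\widetilde\Lambda$.

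Fix a vertex of the tree. Let $\Lambda^{(r)}$ be obtained from $\widetilde\Lambda$ by deleting all vertices at distance greater than $r$ from it. This is a string algebra on a finite tree, so it has finite representation type. For large $r$, the module $M$ is a $\Lambda^{(r)}$-module. Then \eqref{eq:product} for $\Lambda^{(r)}$ is an identity of rational functions, and evaluation at $y$ gives
\begin{equation}\label{eq:truncated}
\log F_M=\sum_{Y\in\ind\Lambda^{(r)}}\hom(Y,M)\,\big(-\log u^{(r)}_Y\big).
\end{equation}
Here $u_Y^{(r)}\in(0,1)$ is defined by the translation $\tau_r$ of $\Lambda^{(r)}$.

Let $Y\in\ind\Lambda^{(r)}$. Deleting vertices does not change $\hom(Y,S)$ or $\ext(Y,S)$ for the remaining simple modules $S$. So a minimal projective presentation of $Y$ over $\widetilde\Lambda$ induces one over $\Lambda^{(r)}$. It follows that $\tau_rY$ is the largest $\Lambda^{(r)}$-submodule of $\tau Y$. In particular, $u_Y^{(r)}=u_Y$ for fixed $Y$ and large $r$. By Fatou's lemma and \eqref{eq:truncated}, the series in \eqref{eq:series} converges.

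To pass to the limit, we bound $u_Y^{(r)}$ in terms of $u_Y$. By the description of almost split sequences in \cite{BR}, the number of vertices in the support of $\tau Y$ but not in that of $Y$ is bounded by a constant depending only on $\Lambda$. A vertex of $\tau Y$ lies outside $\tau_rY$ only if a path acting nontrivially leads from it to a deleted vertex. Such paths have bounded length. Hence $|\tau Y/\tau_rY|\le c$ for a constant $c$ independent of $Y$ and $r$.

A submodule of the thin module $\tau Y$ is determined by its intersection with $\tau_rY$ and a subset of the other vertices. Thus $F_{\tau Y}\le CF_{\tau_rY}$ with $C=(1+\max_iy_i)^c$, and \eqref{eq:u} gives
\[
1-u_Y^{(r)}\le C(1-u_Y).
\]
Since the series converges, we have $C(1-u_Y)\le1/2$ for all but finitely many $Y$ with $\hom(Y,M)\ne0$. For these $Y$,
\[
-\log u_Y^{(r)}\le2\big(1-u_Y^{(r)}\big)\le2C(-\log u_Y).
\]
Now \eqref{eq:series} follows from \eqref{eq:truncated} by dominated convergence.
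\end{proof}

Consider a triangulated marked surface without punctures. Its Jacobian algebra is gentle \cite{ABCP}, and hence a string algebra. By \cite{BZ}, the set $\mathcal S$ is in bijection with the homotopy classes of curves between marked points that are neither contractible nor boundary segments. These curves may cross themselves. The degree \eqref{eq:tau} is the dimension of $\Ext^1$ in the cluster category \cite[Section 4]{AIR}, which is the intersection number $\operatorname{Int}$ of \cite[Theorem 3.4]{ZZZ}. We thus obtain a proof of equations of the form used in \cite{AFSPT,ACDFH}.

\begin{corollary}
For a marked surface without punctures, any $y\in\RR_{>0}^n$ and any curve $\alpha\in\mathcal S$, we have
\[
u_\alpha+\prod_{\beta\in\mathcal S}u_\beta^{\operatorname{Int}(\alpha,\beta)}=1.
\]
\end{corollary}

\subsection{Failure of the equations indexed by cluster variables}
The system \eqref{eq:finite} makes sense for every skew-symmetric cluster algebra. Indeed, $(M_x\parallel M_x)=0$ implies $\Ext^1(M_x,M_x)=0$, so $M_x$ has an open orbit in its module variety. Hence only finitely many cluster variables have a given $f$-vector. A \emph{formal solution of \eqref{eq:finite}} at the initial seed is a solution $(v_x)$ in $\QQ[[t_1,\dots,t_n]]$ such that $v_{x_i}=t_i$ and $1-v_x$ is divisible by $t^{\mathbf f(x)}$ for every non-initial $x$.

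\begin{theorem}\label{t:nogo}
The system \eqref{eq:finite} has a formal solution at every seed if and only if $\Acal$ is of finite type.
\end{theorem}
\begin{proof}
The ``if'' part follows from Theorem \ref{t:cluster} and Remark \ref{r:finite}. Suppose that $\Acal$ is of infinite type. By \cite[Theorem 1.8]{FZ2}, we can choose the initial seed so that $m=|b_{ij}|\geq2$ for some $i,j$.

The modules supported on $\{i,j\}$ are the representations of the quiver with $m$ parallel arrows. The simple modules $S_i,S_j$ correspond to the variables $x_i',x_j'$ obtained by one mutation, and Definition \ref{d:degree} gives $(x_i'\parallel x_j')=m$. An indecomposable $Y$ of dimension one at both vertices has $g(Y)\cdot\dv Y=2-m$. Hence $(Y\parallel Y)=2(m-1)>0$, and $Y$ does not come from a cluster variable.

Suppose that $(v_x)$ is a formal solution. We work modulo the ideal generated by $t_i^2$, $t_j^2$ and the $t_k$ with $k\neq i,j$. Then $v_x\equiv1$ for every non-initial $x$ other than $x_i'$ and $x_j'$. The equations of $x_i'$ and $x_j'$ become
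\[
1-v_{x_i'}\equiv t_i\,v_{x_j'}^{\,m},\qquad 1-v_{x_j'}\equiv t_j\,v_{x_i'}^{\,m},
\]
so that $v_{x_i'}\equiv1-t_i+m\,t_it_j$. On the other hand, the equation of $x_i$ gives $v_{x_i'}\equiv1-t_i$. This is a contradiction.
\end{proof}

In \eqref{eq:main}, the extra term $m\,t_it_j$ is cancelled by the indecomposables of dimension one at $i$ and $j$. They form the space $\PP^{m-1}$, whose Euler characteristic is $m$. We finish by computing the full correction in the smallest case.

\begin{example}
Let $Q$ be the Kronecker quiver, with $S_2$ projective. The indecomposables that do not come from cluster variables are the regular modules $R_{k,z}$ of dimension vector $(k,k)$, where $k\geq1$ and $z\in\PP^1$. They satisfy $\tau R_{k,z}=R_{k,z}$. Let $\lambda$ and $\mu$ be the roots of
\[
w^2-(1+y_2+y_1y_2)w+y_1y_2=0,
\]
with $\lambda=1$ at $y=0$, and put $q=\mu/\lambda$. Lemma \ref{l:AR}(3) gives, by induction on $k$,
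\[
F_{R_{k,z}}=\frac{\lambda^{k+1}-\mu^{k+1}}{\lambda-\mu},\qquad
u_{R_{k,z}}=\frac{(1-q^k)(1-q^{k+2})}{(1-q^{k+1})^2}.
\]
The product $\prod_{k\geq1}u_{R_{k,z}}^{\,k}$ telescopes to $1-q$. Since $\chi(\PP^1)=2$, the equation of $x_i$ is
\[
u_{x_i}+(1-q)^2\prod_{x}u_x^{(x_i\parallel x)}=1,
\]
where $x$ runs over the cluster variables. The factor $(1-q)^2$ is the part missing from \eqref{eq:finite}.
\end{example}

\end{document}
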